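\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caC}{{\mathcal C}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\i}{{\mathrm i}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf Passive Photon-Photon Gates\\ with the Least Number of Atoms}
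\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize\noindent{\bf Abstract:}
We consider photons scattered by a time-independent network of linear
cavities and two-level atoms. The network should reverse the sign of a
two-photon pulse and leave a one-photon pulse intact, up to a delay and an
error $\eps$. In the known networks of this kind whose error tends to zero,
the number of atoms tends to infinity. We determine how many atoms are needed
when the linear cavities are not counted. For an explicit pulse, one atom
suffices for every $\eps$. For the exponential pulse of spontaneous emission
and small $\eps$, the least number is two. For a Gaussian pulse it is of exact
order $(\log\frac1\eps)^{1/6}$. The proofs rest on a description of all
two-photon scattering operators that can be approximated with a given number
of atoms.\par}

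\vspace{15pt}

\section{Introduction}

\subsection{Passive gates for travelling photons}

A gate for photons is called passive if it consists of scattering by a fixed
system, with no control fields, switches or measurements. Such gates were
proposed in \cite{Mi,CY}. The basic example is the nonlinear sign gate
\begin{equation}\label{ns}
|0\rangle\mapsto|0\rangle,\qquad |1_f\rangle\mapsto|1_f\rangle,\qquad
|2_f\rangle\mapsto-|2_f\rangle,
\end{equation}
where $|n_f\rangle$ is the state of $n$ photons in the pulse $f$. Two such
gates placed between two beam splitters form a controlled-$Z$ gate \cite{KLM}.

The difficulty is that an interaction which changes the phase also changes the
shape of the pulse. Shapiro \cite{Sh} and Gea-Banacloche \cite{GB} argued that
Kerr media cannot give a gate of high fidelity. Xu, Rephaeli and Fan
\cite{XRF} showed that the interaction mediated by a localized system always
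mixes the frequencies of the two photons. For Gaussian pulses, the fidelity is
limited to $84\%$ in the design with bare two-level atoms of \cite{NMH}, and
to about $60\%$ in the cavity design of \cite{DK}.

Brod and Combes \cite{BC,BCG} found a way out, using a chain of $N$
interaction sites. Their gate becomes perfect as $N\to\infty$ if the
distortion of single photons is disregarded. For Gaussian pulses they report
an infidelity of about $0.537N^{-1.61}$. The passive schemes of
\cite{KG,SLS,LVRG} also use long chains. The earlier work closest to ours is
that of Tian and Chen \cite{TC}, who surround one atom by linear cavities.
With four cavities and an optimized pulse they find numerically the fidelity
$0.991$. A single emitter has also been used together with resources that we
exclude: time-dependent control \cite{PCMS}, a memory in degenerate ground
states \cite{KIN}, or a two-photon coupling with a prescribed dependence on
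the frequencies \cite{ARG}.

To our knowledge, two questions have remained open. Can a \emph{fixed} number
of atoms give an arbitrarily accurate passive gate? For pulses where it
cannot, what is the smallest error that \emph{any} passive network with $N$
atoms can have?

\subsection{The number of atoms in a passive gate}

Let $N(f,\eps)$ be the least number of two-level atoms with which a finite
passive network implements \eqref{ns}, up to a delay, with error less than
$\eps$. We prove that for small $\eps$
\[
\begin{array}{lll}
N(f,\eps)=1&\text{if}&f(\omega)\propto\omega^{-3/8}\e^{-\omega}1_{\omega>0},\\[1mm]
N(f,\eps)=2&\text{if}&f(\omega)\propto(\omega+\i)^{-1},\\[1mm]
N(f,\eps)\asymp(\log\frac1\eps)^{1/6}&\text{if}&f(\omega)\propto\e^{-\omega^2}.
\end{array}
\]
Thus the first question has a positive answer, even for spontaneously emitted
photons. For Gaussian photons the best error with $N$ atoms lies between
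$\e^{-CN^6}$ and $\e^{-cN^6}$ for large $N$. Our upper bounds count the
distortion of single photons as an error. Our lower bounds hold even if it is
disregarded.

In Section \ref{sec:dev} we describe the two-photon scattering by a network in
terms of a matrix function with positive real part, its ``impedance''. The
main point is that every impedance compatible with conservation of probability
can be approximated without adding atoms. The design of a gate thereby becomes
a problem of broadband matching, similar to those of circuit theory
\cite{Fa,YS}. The results on $N(f,\eps)$ are stated in Section \ref{sec:main}.
The proofs are collected in Section \ref{sec:proofs}.

\subsection{The case of one atom}

The mechanism is easiest to see for one atom. Let $g$ be the incoming pulse
that the atom absorbs completely. Its shape is determined by the surrounding
cavities. A pair of photons with frequencies $x$ and $E-x$ interacts only
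through its component along
\[k_E(x)=g(x)g(E-x).\]
Relative to linear propagation, this component is multiplied by
$-\overline{Z(E)}/Z(E)$, where $Z$ is the Cauchy integral with real part
$\|k_E\|^2$. So we need $f(x)f(E-x)$ to be parallel to $k_E$, and $Z(E)$ to be
real, at all energies present in the pulse.

The first condition holds for $f(\omega)\propto g(\omega)\e^{-\omega}$,
because $\e^{-x}\e^{-(E-x)}$ does not depend on $x$. The second holds for
$g(\omega)=\omega^{-3/8}1_{\omega>0}$. Indeed, $\|k_E\|^2$ is then a multiple
of $E^{-1/2}1_{E>0}$, and $Z(z)$ is the same multiple of $z^{-1/2}$. (Constant
phases caused by a power-law density of states are known in one-photon
scattering, see \cite{WGN}.) This $g$ is not square integrable and does not
come from finitely many cavities. Theorem \ref{thm:real} takes care of both
defects.

\subsection{Notation}

Scalar products are antilinear in the first argument,
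$\Re M=\frac12(M+M^*)$, and $\bbC_+$ is the open upper half-plane. The letters
$C,C_0$ denote positive absolute constants, and $C$ may change from line to
line. For $\phi\in L^2(\bbR^2)$ we put
\[\phi_E(x):=\phi(x,E-x),\qquad\text{so that}\quad
\|\phi\|^2=\int\|\phi_E\|^2\d E.\]
The symmetric functions form the subspace $L^2_{\mathrm s}(\bbR^2)$. For a
matrix function $F\in L^1(\bbR)$ we set
\[\caC F(z):=\frac1{\i\pi}\int\frac{F(E)}{E-z}\,\d E,\qquad z\in\bbC_+ .\]
Nontangential boundary values are denoted by the same symbol as the function.

We use the following classical facts \cite[Chapters I--III]{Ga}. An analytic
matrix function $Z$ on $\bbC_+$ with $\Re Z\ge0$ has boundary values a.e., and
$\Re Z$ dominates the Poisson integral of its boundary values. If $\Re Z>0$ on
$\bbC_+$, the same applies to $Z^{-1}$, so $Z(E)$ is invertible a.e. If
$F=F^*$, then $\Re\caC F$ is the Poisson integral of $F$. On $L^2$ we have
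$\caC=2P_+$, where $P_+$ is the projection onto the Hardy space $H^2$ of
$\bbC_+$. Finally, by Kolmogorov's inequality, $F_n\to F$ in $L^1$ implies
$\caC F_n\to\caC F$ in measure on $\bbR$.

\section{Devices and impedances}\label{sec:dev}

We use the standard lossless model of waveguide quantum electrodynamics, in
the rotating wave and Markov approximations \cite{GC}. Frequencies are
measured from the carrier frequency.

Let $\caE$ be a finite dimensional Hilbert space, the space of localized
modes, and let $\mathfrak h$ be a finite dimensional space with one basis
vector for each waveguide. Let $\Gamma:\caE\to\caE$ and
$\nu:\caE\to\mathfrak h$ satisfy $\Im\Gamma=-\pi\nu^*\nu$. The one-photon
Hamiltonian on $\caH=\caE\oplus L^2(\bbR,\mathfrak h)$ is formally
\[h=\begin{bmatrix}\Re\Gamma&\langle1|\otimes\nu^*\\
|1\rangle\otimes\nu&\omega\end{bmatrix},\]
where $1$ is the constant function. Its precise definition, as the
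self-adjoint generator of an explicit unitary dilation of the semigroup
$\e^{-\i t\Gamma}$, is given in \cite[Section 2]{DD}. The formula for this
dilation yields the usual input-output relations. The wave operators
\[w_\pm:=\mathop{\mathrm{s\text{-}lim}}_{t\to\pm\infty}
\e^{\i th}\e^{-\i t\omega}:L^2(\bbR,\mathfrak h)\to\caH\]
are isometries with a common range, they are unitary if $\Gamma$ has no real
eigenvalue, and
\begin{equation}\label{io}
s:=w_+^*w_-=1-2\pi\i\nu(\omega-\Gamma)^{-1}\nu^*,\qquad
w_-^*e=\nu(\omega-\Gamma^*)^{-1}e,\quad e\in\caE .
\end{equation}

Two noninteracting photons are described by $H_0=h\otimes1+1\otimes h$ on
$\caH\otimes_{\mathrm s}\caH$. A \emph{nonlinear element} consists of a vector
$K\in\caE\otimes_{\mathrm s}\caE$ and a strength
$U\in(\bbR\setminus\{0\})\cup\{\infty\}$. We allow self-Kerr elements,
$K=e\otimes e$, and cross-Kerr elements, $K=e\otimes e'+e'\otimes e$. A
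two-level atom is a mode that cannot be occupied twice, that is, a self-Kerr
element with $U=\infty$.

\begin{definition}
A \emph{device} consists of $\Gamma$, $\nu$ and nonlinear elements
$(K_j,U_j)$, $j=1,\dots,N$, with linearly independent $K_j$. Let $\Pi$ be the
projection onto $\{K_j:U_j=\infty\}^\perp$. The two-photon Hamiltonian acts in
$\Ran\Pi$ and equals
\[H:=\Pi\Big(H_0+\sum_{U_j\neq\infty}U_j|K_j\rangle\langle K_j|\Big),\qquad
\Dom H=\Dom H_0\cap\Ran\Pi .\]
We speak of a \emph{device with $N$ atoms} if all $U_j=\infty$ and
$K_j=e_j\otimes e_j$ with orthonormal $e_j$.
\end{definition}

Let $W_\pm$ be the strong limits of $\e^{\i tH}\Pi\e^{-\i tH_0}$, as
$t\to\pm\infty$, on the absolutely continuous subspace of $H_0$. The
two-photon scattering operator of the device is
\[S:=(w_+\otimes w_+)^*W_+^*W_-(w_-\otimes w_-).\]
The signal travels in the first waveguide. Let $\iota:L^2(\bbR)\to\caH$ be the
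restriction of $w_-$ to this waveguide. The contraction
\[T:=(\iota\otimes\iota)^*W_+^*W_-(\iota\otimes\iota)\]
on $L^2_{\mathrm s}(\bbR^2)$ will be called the \emph{nonlinear part} of $S$.
It is the compression of $(s\otimes s)^*S$ to the first waveguide. If there is
only one waveguide, then $S=(s\otimes s)T$.

\begin{definition}
Let $k=(k_1,\dots,k_n)$ with $k_j\in L^2_{\mathrm s}(\bbR^2)$. Define
$X(E):\bbC^n\to L^2(\bbR)$ by $X(E)b=\sum_jb_j(k_j)_E$. An \emph{impedance}
for $k$ is an analytic $n\times n$ matrix function $Z$ on $\bbC_+$ such that
\[\Re Z(z)>0\ \text{ on }\bbC_+,\qquad
\Re Z(E)\geq X(E)^*X(E)\ \text{ a.e.\ on }\bbR .\]
We define the operator $T[k,Z]$ on $L^2_{\mathrm s}(\bbR^2)$ by
\begin{equation}\label{T}
(T[k,Z]\phi)_E=T_E\phi_E,\qquad T_E:=1-2X(E)Z(E)^{-1}X(E)^* .
\end{equation}
We say that $k$ has \emph{rank at most $N$} if each $k_j$ is a nonempty sum of
terms $g\otimes g$, with at most $N$ terms altogether. We write $\caT_N$ for
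the weak closure of the set of all $T[k,Z]$ with $k$ of rank at most $N$.
\end{definition}

A symmetric kernel of rank $r$ is a sum of $r$ terms $g\otimes g$, since a
complex symmetric bilinear form can be diagonalized. Note also that
$T[\lambda k,\lambda^2Z]=T[k,Z]$ for $\lambda>0$, and that $T_E$ is a
contraction, because
\begin{equation}\label{defect}
1-T_ET_E^*=4XZ^{-1}(\Re Z-X^*X)(Z^*)^{-1}X^* .
\end{equation}

Formulas of the following type, with atoms treated as hard-core bosons, are
familiar in the physics literature \cite{ZB,SCC}. We include a proof in the
generality that we need.

\begin{theorem}[Scattering formula]\label{thm:scat}
For every device, $H$ is self-adjoint, $W_\pm$ exist, and $T=T[k,Z]$, where
$k_j=(\iota\otimes\iota)^*K_j$ and the impedance is
\[Z(z)_{jl}=\frac1{\i\pi}\Big(\frac{\delta_{jl}}{U_j}
+\langle K_j|(H_0-z)^{-1}K_l\rangle\Big).\]
\end{theorem}

In particular, a device with $N$ atoms has $T\in\caT_N$. The next theorem is
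the converse.

\begin{theorem}[Realization]\label{thm:real}
Let $T\in\caT_N$. Then there are devices with one waveguide and at most $N$
atoms, and delays $\tau_n$, such that their nonlinear parts $T_n$ converge
weakly to $T$ and $\e^{-\i\tau_n\omega}s_n$ converges strongly to $1$.
\end{theorem}

To reverse the sign of a state, it is enough to couple to it with a strength
that is bounded below uniformly in the energy.

\begin{theorem}[Sign reversal]\label{thm:sign}
Let $k$ have rank at most $N$. Let $Z$ be an impedance for $k$ such that
$G(E):=\Re Z(E)$ is locally bounded and a.e.\ invertible. Let
$\phi\in L^2_{\mathrm s}(\bbR^2)$ satisfy $\phi_E=0$ for large $|E|$. Suppose
that, for a measurable function $c$ and a positive integer $\kappa$,
\begin{equation}\label{match}
\phi_E=X(E)c(E),\qquad \|G(E)^{-1/2}Z(E)c(E)\|\leq\kappa\|\phi_E\|
\qquad\text{a.e.}
\end{equation}
Then there is $T\in\caT_{500\kappa^3N}$ with $T\phi=-\phi$.
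\end{theorem}

\section{The least number of atoms}\label{sec:main}

\subsection{Pulses and errors}

A \emph{pulse} is a unit vector $f\in L^2(\bbR)$ in the first waveguide. Put
$f_\tau:=\e^{\i\tau\omega}f$ and $\psi:=f\otimes f$. The \emph{error} of a
device is
\[\mathrm{err}:=\inf_{\tau\in\bbR}\,
\max\big\{\|sf-f_\tau\|,\ \|S\psi+f_\tau\otimes f_\tau\|\big\}.\]
Let $N(f,\eps)$ be the least $N$ for which some device with $N$ atoms has
$\mathrm{err}<\eps$.

For lower bounds we use the quantity
\[\gamma:=1+\Re\langle\psi|T\psi\rangle ,\]
which ignores the distortion of single photons, as in \cite{BC}. Since
$\langle\psi|T\psi\rangle=\langle sf\otimes sf|S\psi\rangle$, we have
\begin{equation}\label{low}
\gamma\leq3\,\mathrm{err}.
\end{equation}
A linear device has $\gamma=2$. Hence $N(f,\eps)\geq1$ for $\eps\leq\frac23$.

For upper bounds, note that
$\|T\psi+\psi\|^2\leq2+2\Re\langle\psi|T\psi\rangle$ for every contraction
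$T$. Thus Theorem \ref{thm:real} gives
\begin{equation}\label{up1}
T\in\caT_N,\quad1+\Re\langle\psi|T\psi\rangle<\tfrac12\eps^2
\quad\Longrightarrow\quad N(f,\eps)\leq N .
\end{equation}
If a contraction satisfies $T\phi=-\phi$, then also $T^*\phi=-\phi$, so that
$\langle\psi|(1+T)\psi\rangle=\langle\psi-\phi|(1+T)(\psi-\phi)\rangle$.
Therefore
\begin{equation}\label{up2}
T\in\caT_N,\quad T\phi=-\phi,\quad\|\psi-\phi\|<\tfrac12\eps
\quad\Longrightarrow\quad N(f,\eps)\leq N .
\end{equation}

\subsection{Main results}

The first theorem says that one atom suffices for a suitable pulse. It also
shows that this is impossible for the pulses usually considered.

\begin{theorem}[One atom]\label{thm:one}
\leavevmode
\begin{enumerate}
\item[(1)] If $f(\omega)\propto\omega^{-3/8}\e^{-\omega}1_{\omega>0}$, then
$N(f,\eps)=1$ for all $0<\eps\leq\frac23$.
\item[(2)] If $f\neq0$ a.e., then there is $\gamma_f>0$ such that
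$\gamma\geq\gamma_f$ for every device whose only nonlinear element is an atom
or a self-Kerr element.
\end{enumerate}
\end{theorem}

\begin{theorem}[A bounded number of atoms]\label{thm:two}
\leavevmode
\begin{enumerate}
\item[(1)] $N(f,\eps)$ is finite for every pulse $f$ and every $\eps>0$.
\item[(2)] If $f$ is a rational function, then
$\sup_{\eps>0}N(f,\eps)<\infty$.
\item[(3)] If $f(\omega)\propto(\omega+\i)^{-1}$, then $N(f,\eps)\leq2$ for
all $\eps>0$, with equality for small $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gaussian pulses]\label{thm:gauss}
Let $f(\omega)\propto\e^{-\omega^2}$.
\begin{enumerate}
\item[(1)] Every device with $N\geq1$ nonlinear elements, of any of the allowed
kinds, has $\gamma\geq\e^{-CN^6}$.
\item[(2)] For $0<\eps\leq\frac12$,
\[C^{-1}\big(\log\tfrac1\eps\big)^{1/6}\leq N(f,\eps)\leq
C\big(\log\tfrac1\eps\big)^{1/6}.\]
\end{enumerate}
\end{theorem}

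\begin{remark}
The model is covariant under shifts and dilations of the frequency, so the
centres and widths of the pulses play no role. A pulse with a definite
starting time is a delayed $H^2$ function and hence is nonzero a.e. Theorem
\ref{thm:one}(2) applies to all such pulses.
\end{remark}

\begin{remark}
With twice as many atoms, the upper bounds give controlled-$Z$ gates for
dual-rail qubits with error $O(\eps)$. There is no conflict with \cite{XRF}.
Our devices do mix frequencies, but the state that we send in is almost an
eigenvector of $T$.
\end{remark}

\begin{remark}
These are statements about the ideal model. The linear network is finite, but
it depends on $f$ and $\eps$, and all its modes, including the atoms, may be
coupled to each other. We do not estimate the number of cavities, the delay,
or the effect of losses.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:scat}}

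Write $Kb=\sum_jb_jK_j$, $U^{-1}=\diag(1/U_j)$, $R=R(z)=(H_0-z)^{-1}$ and
$M=U^{-1}+K^*RK$. For nonreal $z$ the matrix $\Im M$ is definite, so $M$ is
invertible. On $\bbC_+$ we have $M=\i\pi Z$ and $\Re Z>0$.

Given $\Phi$, put $b=M^{-1}K^*R\Phi$ and $\chi=R(\Phi-Kb)$. Then
$K^*\chi=U^{-1}b$ and $(H_0-z)\chi=\Phi-Kb$. Hence $\chi\in\Dom H$ and
$(H-z)\chi=\Pi\Phi$. Thus the symmetric operator $H$ is self-adjoint, and
\begin{equation}\label{krein}
(H-z)^{-1}\Pi-R=-RKM^{-1}K^*R .
\end{equation}
Both this operator and $1-\Pi$ have finite rank. So $W_\pm$ exist by the
Kuroda--Birman theorem \cite[Theorem XI.9]{RS}, applied to $H\oplus0$ and
$H_0$.

Let $z=E+\i\eta$ with $\eta>0$, and $D=\frac\eta\pi R(\bar z)R(z)$. Then
$\Re Z(z)=K^*DK$. The range of $\iota\otimes\iota$ reduces $H_0$, so $K^*DK$
dominates the Poisson integral of $X^*X$. Hence $Z$ is an impedance for $k$.

Let $\Phi=(\iota\otimes\iota)\phi$, $\Phi'=(\iota\otimes\iota)\phi'$ and
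$\Delta(t)=\e^{-\i tH}\Pi-\e^{-\i tH_0}$. Replacing the limits in the
definition of $W_\pm$ by Abel limits, we get
\[\langle\phi|(T-1)\phi'\rangle=\lim_{\eta\downarrow0}4\eta^2
\int_0^\infty\!\!\int_0^\infty\e^{-2\eta(t+t')}
\langle\e^{-\i tH_0}\Phi|\Delta(t+t')\e^{\i t'H_0}\Phi'\rangle\,\d t\,\d t'.\]
By \eqref{krein}, $\int_0^\infty\e^{\i zt}\Delta(t)\d t=\i RKM^{-1}K^*R$. The
Plancherel theorem turns the expression under the limit into
\begin{align*}
&\frac{4\eta^2}{2\pi}\int\big\langle-\i R(z)\Phi\,\big|\,
\i R(z)KM^{-1}K^*R(z)\;\i R(\bar z)\Phi'\big\rangle\,\d E\\
&\qquad=-2\int\langle K^*D\Phi|Z(z)^{-1}K^*D\Phi'\rangle\,\d E .
\end{align*}
Here $K^*D\Phi$ is the Poisson integral of $X(E)^*\phi_E$. So the last
integrand converges a.e.\ to $\langle X^*\phi_E|Z(E)^{-1}X^*\phi'_E\rangle$.
Since $\|(\Re Z)^{1/2}Z^{-1}(\Re Z)^{1/2}\|\leq1$, it is bounded by
$\langle\Phi|D\Phi\rangle+\langle\Phi'|D\Phi'\rangle$. This majorant is the
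Poisson integral of $\|\phi_E\|^2+\|\phi'_E\|^2$, and so it converges in
$L^1(\d E)$. We may therefore pass to the limit, which gives \eqref{T}. \qed

\subsection{Proof of Theorem \ref{thm:real}}

All our approximations use the following lemma.

\begin{lemma}\label{lem:cont}
Let $T_n$ and $T$ be given by \eqref{T} with measurable data $X_n,Z_n$ and
$X,Z$, where $Z_n(E)$ and $Z(E)$ are invertible a.e. Assume that the $T_n$ are
contractions. Suppose that $Z_n\to Z$ and, for every $\phi$,
$X_n^*\phi_E\to X^*\phi_E$, locally in measure on $\bbR$. Then $T_n\to T$
weakly.
\end{lemma}

\begin{proof}
The functions $\langle\phi_E|(T_n)_E\phi_E'\rangle$ converge locally in
measure and are dominated by $\|\phi_E\|\|\phi'_E\|$.
\end{proof}

If $k^{(n)}\to k$ in $L^2$, then $X_n^*\phi_E\to X^*\phi_E$ and
$X_n^*X_n\to X^*X$ in $L^1(\d E)$. By Kolmogorov's inequality and the lemma,
the operator
\begin{equation}\label{load}
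T[k,\caC(X^*X+L)],\qquad\text{where }L\geq0,\quad\int(X^*X+L)\,\d E>0,
\end{equation}
depends weakly continuously on $k\in L^2$ and $L\in L^1$.

Call $T$ \emph{realizable} if the conclusion of the theorem holds for it. The
weak and strong topologies are metrizable on bounded sets, so the realizable
operators form a weakly closed set. In the first three steps,
$k_j=g_j\otimes g_j$ for $j=1,\dots,n$, with $n\leq N$.

\medskip\noindent
\emph{Step 1: orthonormal $g_j$ and $Z=\caC(X^*X)$.}
By continuity we may assume that the Fourier transforms
$\int\e^{-\i t\omega}g_j(\omega)\d\omega$ have compact support. A common time
translation of the $g_j$ multiplies $X(E)$ by a phase and does not change $T$.
So we may assume that the supports lie in $[-\tau,0]$ for some $\tau>0$.

Take a cascade of $d$ identical cavities, with $d$ even. That is,
$\caE=\bbC^d$, $a=2d/\tau$, $\nu=\sqrt{a/\pi}\,(1,\dots,1)$, and $\Gamma$ is
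lower triangular with $-\i a$ on the diagonal and $-2\i a$ below it. The
operators $w_\pm$ are unitary. With $b=(\omega-\i a)/(\omega+\i a)$, the
components of $(\omega-\Gamma)^{-1}\nu^*$ are
$\sqrt{a/\pi}\,b^{l-1}/(\omega+\i a)$. Hence \eqref{io} gives
\[s=b^d,\qquad
w_-^*\caE=\mathrm{Span}\Big\{\frac{b^{-l}}{\omega+\i a}:1\leq l\leq d\Big\}
=\bar sH^2\ominus H^2 .\]
As $d\to\infty$, $s=\e^{2\i d\arctan(\omega/a)}\to\e^{\i\tau\omega}$
pointwise. So the projection $\bar sP_+s-P_+$ onto $w_-^*\caE$ converges
strongly to $\e^{-\i\tau\omega}P_+\e^{\i\tau\omega}-P_+$, which fixes each
$g_j$. After projecting and orthonormalizing, we obtain orthonormal vectors
$e_j\in\caE$ with $w_-^*e_j\to g_j$. We let these modes be the atoms. By
Theorem \ref{thm:scat}, the nonlinear part of this device is \eqref{load} with
$L=0$ and $k_j=w_-^*e_j\otimes w_-^*e_j$. It converges weakly to $T[k,Z]$.

\medskip\noindent
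\emph{Step 2: arbitrary $g_j$ and $Z=\caC(X^*X+L)$ as in \eqref{load}.}
We produce $L$ by pairs of photons with large opposite detunings. Write
$L_{ij}=\sum_{l=1}^n\overline{p_{li}}p_{lj}$ with $p_{lj}\in L^2$. By
continuity we may assume that $g_j$ and $p_{lj}$ have compact support. Let
$q,r_j\in L^2$ have compact support, with $\|q\|=1$, and put
\[g_j^\Omega(x):=g_j(x)+\sum_{l=1}^n
\Big(\tfrac1{\sqrt2}p_{lj}(x-l\Omega)+q(x+l\Omega)\Big)+r_j(x-(n+1)\Omega).\]
For large $\Omega$, terms with different shifts have disjoint supports. So we
can choose the $r_j$, independently of $\Omega$, so that the Gram matrix of
the $g_j^\Omega$ is a positive multiple of the identity. Let
$k_j^\Omega=g_j^\Omega\otimes g_j^\Omega$. By Step 1 and scaling,
$T[k^\Omega,\caC(X^{\Omega*}X^\Omega)]$ is realizable.

The entry $(X^{\Omega*}X^\Omega)_{ij}$ is the convolution of
$\overline{g_i^\Omega}g_j^\Omega$ with itself. The terms in which the two
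shifts cancel add up to $(X^*X+L*|q|^2)_{ij}$. Every other term is a fixed
compactly supported $L^1$ function shifted by a nonzero multiple of $\Omega$,
and its Cauchy integral tends to zero locally uniformly as $\Omega\to\infty$.
Moreover, $k^\Omega-k$ is bounded in $L^2$ and its support leaves every
bounded set. Hence $X^{\Omega*}\phi_E\to X^*\phi_E$ in $L^1$. By Lemma
\ref{lem:cont}, $T[k,\caC(X^*X+L*|q|^2)]$ is realizable. Now let $|q|^2$ run
through an approximate identity.

\medskip\noindent
\emph{Step 3: arbitrary $g_j$ and $Z$.}
The function $Z_1:=Z-\caC(X^*X)$ has $\Re Z_1\geq0$ on $\bbC_+$. For
$0<\eta<1$, the map $m_\eta(z)=(z+\i\eta)/(1-\i\eta z)$ sends the closed
half-plane, including $\infty$, into $\bbC_+$. For $\sigma>0$ put
\[Z_{\eta,\sigma}(z):=
\Big(\big(Z_1(m_\eta(z))+\eta\big)^{-1}-\i\sigma z\Big)^{-1}.\]
This function is analytic on the closed half-plane and is $O(|z|^{-1})$. Its
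real part $L$ on $\bbR$ is positive and $O(E^{-2})$. Therefore
$Z_{\eta,\sigma}=\caC L$, and $T[k,\caC(X^*X)+Z_{\eta,\sigma}]$ is realizable
by Step 2. Let $\sigma\to0$ and then $\eta\to0$. Since $m_\eta(E)\to E$
nontangentially, $Z_{\eta,\sigma}(E)\to Z_1(E)$ a.e., and Lemma
\ref{lem:cont} applies.

\medskip\noindent
\emph{Step 4: the general case.}
Let $\tilde k$ be the list of all terms $g\otimes g$ that occur in $k$. Then
$X=\tilde Xa$, where the constant matrix $a$ has nonzero columns with disjoint
supports. Let $a^+$ be a left inverse of $a$, and let $Q$ be the projection
onto $(\Ran a)^\perp$. With $Z_1$ as above and $\lambda>0$, put
\[\tilde Z_\lambda:=\caC(\tilde X^*\tilde X)+(a^+)^*Z_1a^++\lambda Q .\]
Each term has nonnegative real part, and $a^*\tilde Z_\lambda a=Z$. It follows
that $\tilde Z_\lambda$ is an impedance for $\tilde k$. By the Schur
complement formula, $\tilde Z_\lambda(E)^{-1}\to aZ(E)^{-1}a^*$ a.e.\ as
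$\lambda\to\infty$. So $T[\tilde k,\tilde Z_\lambda]\to T[k,Z]$ weakly, by
dominated convergence. Step 3 completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sign}}

At each energy we move the state into an auxiliary channel and bring it back
with the opposite sign. We begin with a finite dimensional statement. For a
contraction $T$, call $v\to v'$ a \emph{$T$-step} if
\[v'=Tv+(1-TT^*)^{1/2}a\qquad\text{for some $a$ with }\|a\|^2\leq1-\|v\|^2 .\]

\begin{lemma}\label{lem:steer}
Let $T$ act on a finite dimensional Hilbert space, with
$\Sigma:=\frac12(1-\Re T)>0$. Put $|v|_\Sigma:=\|\Sigma^{-1/2}v\|$ and
$\delta:=1/(10\kappa)$. Suppose that $|(1-T)v|_\Sigma$ and
$|(1-T^*)v|_\Sigma$ are at most $2\delta\|v\|$ for all $v$. Let $u$ be a unit
vector with $|u|_\Sigma\leq\kappa/\delta$. Then there is a chain of
$m:=96\kappa^2+400\kappa^3$ $T$-steps from $u$ to $-u$.
\end{lemma}

\begin{proof}
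We have $1-TT^*=4\Sigma-(1-T)(1-T)^*\geq(4-4\delta^2)\Sigma\geq3\Sigma$.
Likewise $1-T^*T\geq3\Sigma$. In particular, $T$ is a contraction, and
$v\to v'$ is a $T$-step whenever $|v'-Tv|_\Sigma^2\leq1-\|v\|^2$.

First take $v_j=T^ju$ for $j\leq48\kappa^2$, and call the last vector $v$.
Then $|v_j|_\Sigma\leq\kappa/\delta+2\delta j\leq2\kappa/\delta$. We claim
that $1-\|v\|^2\geq9\delta^2$. If not, then $\|v_j\|^4\geq\frac14$ for all
these $j$, and
\[\|v_j\|^2-\|v_{j+1}\|^2\geq3\langle v_j|\Sigma v_j\rangle
\geq\frac{3\|v_j\|^4}{|v_j|_\Sigma^2}\geq\frac{3\delta^2}{16\kappa^2}.\]
Summation over $j$ gives a contradiction.

Next divide the segment from $v$ to $0$ into $200\kappa^3$ equal parts.
Consecutive points $v',v''$ satisfy $|v''-v'|_\Sigma\leq\delta$. Hence
$|v''-Tv'|_\Sigma^2\leq9\delta^2\leq1-\|v'\|^2$. Thus $m/2$ $T$-steps lead
from $u$ to $0$.

In the same way, $m/2$ $T^*$-steps lead from $-u$ to $0$. It remains to see
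that the reverse of a $T^*$-step $v\to v'$ is a $T$-step. The unitary operator
\[\begin{bmatrix}T^*&(1-T^*T)^{1/2}\\(1-TT^*)^{1/2}&-T\end{bmatrix}\]
maps $(v,a)$ to some $(v',a')$, and $\|a'\|^2\leq1-\|v'\|^2$. Applying its
adjoint, we get $v=Tv'+(1-TT^*)^{1/2}a'$.
\end{proof}

Replace $k$ by $\delta k$ and $c$ by $c/\delta$, so that
$X^*X\leq\delta^2G$. Fix $E$ with $\phi_E\neq0$ and put
$u=\phi_E/\|\phi_E\|$. We apply the lemma to $T_E$ on $\Ran X$. With
$F=XZ^{-1}G^{1/2}$ we have
\[\Sigma=FF^*,\qquad\phi_E=FG^{-1/2}Zc,\qquad1-T_E=2FG^{-1/2}X^* .\]
The first and third identities also hold with $Z^*,T_E^*$ in place of
$Z,T_E$. Since $|F\xi|_\Sigma\leq\|\xi\|$ and $\|G^{-1/2}X^*\|\leq\delta$, the
hypotheses of the lemma are satisfied. Let $u=v_0,\dots,v_m=-u$ be the chain.
Put $L=G-X^*X$, which is positive definite. By \eqref{defect} we can write
\[v_j=T_Ev_{j-1}-2XZ^{-1}L^{1/2}a_j,\qquad
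a_j\in\bbC^n,\quad\|a_j\|^2\leq1-\|v_{j-1}\|^2,\]
where we take the solution $a_j$ of least norm.

Let $\mathfrak a=(\bbC^n)^m$, and let $i_j$ embed $\bbC^n$ as its $j$th
summand. Given an isometry $Y_j:\bbC^n\to\mathfrak a$, put
\[J_jb:=Xb\oplus Y_jL^{1/2}b,\qquad V_j:=1-2J_jZ^{-1}J_j^* .\]
Since $J_j^*J_j=\Re Z$, the operator $V_j$ is unitary. We choose the $Y_j$
inductively so that
\[V_j\cdots V_1(u\oplus0)=v_j\oplus\alpha_j,\]
with $\alpha_j$ in the first $j$ summands. Write $\alpha=\alpha_{j-1}$. By
unitarity, $\|\alpha\|^2=1-\|v_{j-1}\|^2\geq\|a_j\|^2$. If $a_j=0$, let
$Y_j=i_j$. Otherwise let
\[Y_j=\frac{|\alpha\rangle\langle a_j|}{\|\alpha\|^2}
+i_j\Big(1-\frac{|a_j\rangle\langle a_j|}{\|\alpha\|^2}\Big)^{1/2}.\]
In both cases $Y_j$ is an isometry into the first $j$ summands and
$Y_j^*\alpha=a_j$. This gives the induction step. At energies with $\phi_E=0$
we put $Y_j=i_j$ for all $j$. All these choices are explicit, and hence
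measurable in $E$.

Let $\mathbf J=(J_1,\dots,J_m)$ and $\mathbf X=(X,\dots,X)$. Let $\mathbf Z$
be the block lower triangular matrix with $\mathbf Z_{jj}=Z$ and
$\mathbf Z_{jl}=2J_j^*J_l$ for $j>l$. We have the usual formula for systems in
series,
\[V_m\cdots V_1=1-2\mathbf J\mathbf Z^{-1}\mathbf J^* .\]
Indeed, the vectors $b_j=Z^{-1}J_j^*V_{j-1}\cdots V_1\xi$ satisfy
$V_j\cdots V_1\xi=\xi-2\sum_{l\leq j}J_lb_l$, and therefore
$\mathbf Zb=\mathbf J^*\xi$. Consequently, the operator $\mathbf T$ with
fibres $1-2\mathbf X\mathbf Z^{-1}\mathbf X^*$ satisfies
$\mathbf T\phi=-\phi$.

The function $\mathbf Z$ need not extend analytically to $\bbC_+$. We repair
this by long delays between the stages. For $j\neq l$ the function $J_j^*J_l$
is integrable, because it is locally bounded and equals $X^*X$ for large
$|E|$. Put
\begin{gather*}
\mathbf k^\sigma:=\big(\e^{-\i j\sigma(x+y)}k(x,y)\big)_{j=1}^m,\qquad
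\Delta(E):=\diag(\e^{-\i j\sigma E}),\\
\mathbf Z^\sigma_{jj}:=Z,\qquad
\mathbf Z_{jl}^\sigma:=\caC\big(\e^{\i(j-l)\sigma E}J_j^*J_l\big)
\quad(j\neq l).
\end{gather*}
Then $\mathbf k^\sigma$ has rank at most $mN$, and
$\mathbf X^\sigma=\mathbf X\Delta$. On $\bbR$,
\[\Re\mathbf Z^\sigma=\Delta^*\mathbf J^*\mathbf J\Delta
\geq\mathbf X^{\sigma*}\mathbf X^\sigma .\]
The left side is positive definite for large $|E|$, and on $\bbC_+$ the
function $\Re\mathbf Z^\sigma$ dominates its Poisson integral. So
$\mathbf Z^\sigma$ is an impedance for $\mathbf k^\sigma$.

For $F\in L^1$, the function $\e^{-\i\sigma E}\caC(\e^{\i\sigma E}F)$ tends in
measure to $2F$ as $\sigma\to+\infty$, and to $0$ as $\sigma\to-\infty$. For
$F\in L^1\cap L^2$ this follows from $\caC=2P_+$, and Kolmogorov's inequality
extends it to $L^1$. Thus $\Delta\mathbf Z^\sigma\Delta^*\to\mathbf Z$ in
measure as $\sigma\to+\infty$. The fibres of
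$T[\mathbf k^\sigma,\mathbf Z^\sigma]$ are
$1-2\mathbf X(\Delta\mathbf Z^\sigma\Delta^*)^{-1}\mathbf X^*$, so Lemma
\ref{lem:cont} gives $\mathbf T\in\caT_{mN}$. Finally, $m\leq500\kappa^3$.
\qed

\subsection{Proof of Theorem \ref{thm:one}}

From now on we write
\[\varrho(E):=\|\psi_E\|^2=(|f|^2*|f|^2)(E),\qquad
u_E:=\varrho(E)^{-1/2}\psi_E .\]
For a device, put $t(E):=\langle u_E|(1-T_E)u_E\rangle$ where $\varrho(E)>0$.
Then
\begin{equation}\label{gam}
|t(E)-1|\leq1,\qquad\gamma=\int\varrho(E)\big(2-\Re t(E)\big)\d E .
\end{equation}

(1) Let $g(x)=x^{-3/8}1_{(0,\Lambda)}(x)$, $k=g\otimes g$ and
$\beta=\int_0^1(x-x^2)^{-3/4}\d x$. Then
$\|k_E\|^2\leq\beta E^{-1/2}1_{E>0}$, with equality for $E<\Lambda$. Hence
$Z(z)=\beta z^{-1/2}$, with the principal branch, is an impedance for $k$. For
$0<E<\Lambda$ we have $T_Ek_E=-k_E$, and $\psi_E$ is a multiple of $k_E$. So
$T[k,Z]$ reverses the sign of $\phi=\psi1_{x+y<\Lambda}$. Take $\Lambda$ large
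and use \eqref{up2}.

(2) Suppose that $\gamma\to0$ along a sequence of such devices. By Theorem
\ref{thm:scat}, they have $k_n=g_n\otimes g_n$ and scalar impedances $Z_n$.
Since $\varrho>0$ everywhere, \eqref{gam} gives
\[\tfrac12t_n(E)=\frac{|\langle u_E|(k_n)_E\rangle|^2}{Z_n(E)}\to1 .\]
Here and below, convergence is locally in measure. In particular,
$\arg Z_n\to0$, while $|\arg Z_n|\leq\frac\pi2$.

By scaling we may assume that $|Z_n(\i)|=1$. Let $\mu$ be the Poisson measure
of the point $\i$. Up to a sign, $\log|Z_n|$ is the conjugate function of
$\arg Z_n$, so
\[\big\|\log|Z_n|\big\|_{L^2(\mu)}\leq\|\arg Z_n\|_{L^2(\mu)}\to0 .\]
Thus $Z_n\to1$. Since
$|\langle u_E|(k_n)_E\rangle|^2\leq\|(k_n)_E\|^2\leq\Re Z_n(E)$, all three
quantities tend to $1$. Therefore $\big\||(k_n)_E|-|u_E|\big\|\to0$. Along a
subsequence,
\[|g_n(x)||g_n(y)|\to|f(x)||f(y)|\,\varrho(x+y)^{-1/2}
\qquad\text{a.e.\ on }\bbR^2 .\]
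The limit $F$ is positive and finite a.e. For almost every $(x_0,y_0)$ it
inherits the identity $F(x,y)F(x_0,y_0)=F(x,y_0)F(x_0,y)$ for a.e.\ $(x,y)$.
Hence $\varrho(x+y)=\varrho_1(x)\varrho_2(y)$ a.e., for some positive
functions $\varrho_1,\varrho_2$. Integrating over one variable and using
$\int\varrho=1$, we see that $\varrho_1$ and $\varrho_2$ are constant. Then
$\varrho$ is constant, which contradicts $\int\varrho=1$. \qed

\subsection{Proof of Theorem \ref{thm:two}}

(1) Let $g$ be a bounded function of compact support close to $f$. Take
$k=g\otimes g$ and the constant impedance $Z=\sup_E\|k_E\|^2$. Let $c$ be the
indicator function of $\{E:\|k_E\|\geq\eta\}$, and let $\phi_E=c(E)k_E$. Then
$\phi\to k$ as $\eta\downarrow0$, and \eqref{match} holds for
$\kappa\geq\sqrt Z/\eta$. Apply Theorem \ref{thm:sign} and \eqref{up2}.

(2) Let $f$ vanish to order $p\geq1$ at infinity. Then $\varrho$ is continuous
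and positive, and there are constants $c_1,c_2>0$, depending on $f$, with
\[c_1\leq|E+\i|^{2p}\varrho(E)\leq c_2 .\]
For the upper bound, use that one of the two frequencies has modulus at least
$|E|/2$. For the lower bound at large $|E|$, restrict one frequency to
$[0,1]$.

Let $\psi^\Lambda=\psi1_{[-\Lambda,\Lambda]^2}$ and
$k=(x+y+\i)^p\psi^\Lambda$. Then $k$ has rank at most $p+1$, and $Z=c_2$ is an
impedance for it. Put $c(E)=(E+\i)^{-p}$ if
$\|\psi_E^\Lambda\|^2\geq\frac14\varrho(E)$, and $c(E)=0$ otherwise. Define
$\phi_E=c(E)k_E$. Then $\phi\to\psi$ as $\Lambda\to\infty$, and \eqref{match}
holds with $\kappa=\lceil2\sqrt{c_2/c_1}\,\rceil$. This does not depend on
$\Lambda$. Hence $N(f,\eps)\leq500\kappa^3(p+1)$ for every $\eps>0$.

(3) Here $\varrho(E)=\frac2\pi(E^2+4)^{-1}$. The function
$k=(x+y+2\i)\psi^\Lambda$ has rank at most $2$, and $Z=\frac2\pi$ is an
impedance for it. As $\Lambda\to\infty$, $k_E$ tends to $(E+2\i)\psi_E$, whose
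squared norm equals $Z$. Thus $T_E\psi_E\to-\psi_E$, and \eqref{up1} gives
$N(f,\eps)\leq2$. Equality for small $\eps$ follows from Theorem
\ref{thm:one}(2) and \eqref{low}. \qed

\subsection{Proof of Theorem \ref{thm:gauss}(1)}

For the Gaussian pulse, $u_E(x)=u(x,E-x)$ with
\[u(x,y)=(4/\pi)^{1/4}\e^{-(x-y)^2/2},\qquad\text{and}\qquad
\varrho(E)=\pi^{-1/2}\e^{-E^2}.\]
It suffices to show that $B\geq2$ and $\gamma\leq\e^{-B^2}$ imply
$B\leq CN^3$. Let $k,Z$ be as in Theorem \ref{thm:scat}, and put
$c(E)=Z^{-1}X^*u_E$. Then $(1-T_E)u_E=2Xc$, so $\|Xc\|\leq1$. We shall find an
energy at which three estimates hold together.

First, by \eqref{gam}, the set of $E\in[-B,B]$ with $\Re t(E)<1$ has measure
at most $\sqrt\pi<B$. For the other $E\in[-B,B]$ we have
$|\langle u_E|Xc\rangle|\geq\frac12$. The part of $u_E$ outside
$I_E:=[\frac E2-1,\frac E2+1]$ has norm at most $\e^{-2}<\frac14$. Therefore
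\begin{equation}\label{g1}
|\langle1_{I_E}u_E|X(E)c(E)\rangle|\geq\tfrac14
\end{equation}
on a subset of $[-B,B]$ of measure at least $B$.

Second, let $\mu$ be the Poisson measure of the point $\i B$, and let
$G_0=\Re Z(\i B)$. On $\bbR$ we have
$|c\rangle\langle c|\leq Z^{-1}X^*X(Z^*)^{-1}\leq\Re(Z^{-1})$. Hence
\begin{equation}\label{poisson}
\int X^*X\,\d\mu\leq G_0,\qquad
\int|c\rangle\langle c|\,\d\mu\leq\Re\big(Z(\i B)^{-1}\big)\leq G_0^{-1}.
\end{equation}
It follows that $\int\langle c|G_0c\rangle\d\mu\leq N$. The density of $\mu$
is at least $1/(2\pi B)$ on $[-B,B]$. So
\begin{equation}\label{g2}
\langle c(E)|G_0c(E)\rangle\leq6\pi N
\end{equation}
on $[-B,B]$, except on a set of measure at most $B/3$.

Third, the restrictions of all $k_j$ to $[-B,B]^2$ lie in $V\otimes V$ for a
subspace $V\subset L^2([-B,B])$ of dimension at most $2N$. Let
$\vartheta=\sum_i|v_i|^2$, where $(v_i)$ is an orthonormal basis of $V$. Then
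$\int\big(\int_{I_E}\vartheta\big)\d E=4\int\vartheta\leq8N$. So
\begin{equation}\label{g3}
\int_{I_E}\vartheta\leq\frac{24N}B,
\end{equation}
except on a set of measure at most $B/3$.

Fix $E\in[-B,B]$ at which \eqref{g1}, \eqref{g2} and \eqref{g3} hold. Let
$F\in V\otimes V$ be the restriction of $\sum_jc_j(E)k_j$ to $[-B,B]^2$. The
density of $\mu$ is at least $1/(5\pi B)$ on $[-2B,2B]$. By \eqref{poisson}
and \eqref{g2},
\[\|F\|^2\leq\int_{-2B}^{2B}\|X(E')c(E)\|^2\d E'
\leq5\pi B\langle c(E)|G_0c(E)\rangle\leq30\pi^2BN .\]
Expanding $F$ in the basis $v_i\otimes v_j$, we get
$|F(x,y)|\leq\|F\|\sqrt{\vartheta(x)\vartheta(y)}$. The interval $I_E$ lies in
$[-B,B]$ and is invariant under $x\mapsto E-x$. Since $u\leq2$,
\[\frac14\leq2\int_{I_E}|F(x,E-x)|\,\d x\leq2\|F\|\int_{I_E}\vartheta
\leq C\,\frac{N^{3/2}}{B^{1/2}} .\]
This is the required bound. \qed

\subsection{Proof of Theorem \ref{thm:gauss}(2)}

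The lower bound follows from part (1), \eqref{low} and $N(f,\eps)\geq1$. For
the upper bound we have to serve a band of width $B$ with $O(B^{1/3})$ atoms.
Each kernel $k_j$ will therefore cover many frequency windows. These are
chosen so that a pair of photons taken from two unrelated windows never has
the energy of an intended pair. This is a condition on three-term arithmetic
progressions, and the first part of the next proof is a variant of Behrend's
construction \cite{Be}.

\begin{lemma}\label{lem:sets}
Every subset of $n$ consecutive integers can be partitioned into at most
$Cn^{1/3}$ sets $A$ with the following properties.
\begin{enumerate}
\item[(i)] If $a,a',m\in A$ are not all equal, then $|a+a'-2m|\geq2$.
\item[(ii)] The matrix $\big((a+a'-2m-\i)^{-1}\big)$, with rows
$(a,a')\in A^2$ and columns $m\in A$, has norm at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=(2r)^7$. Write $d\in\{0,\dots,b-1\}$ in base $2r$, with digits
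$x_0,\dots,x_6$. Colour $d$ by its residue modulo $4$, the numbers
$\lfloor x_i/r\rfloor$, and $\sum x_i^2$. The number $p$ of colours is
$O(r^2)$, so we can fix $r$ with $4p\leq b^{1/3}$.

Suppose that $d,d',d''$ have the same colour and $d+d'=2d''$. Since
$|x_i+x_i'-2x_i''|<2r$, the digit vectors satisfy $x+x'=2x''$. They lie on one
sphere, so they are equal. Hence, for three numbers of one colour,
\begin{equation}\label{gap}
|d+d'-2d''|\geq4\qquad\text{unless }d=d'=d''.
\end{equation}

Properties (i) and (ii) pass to subsets and translates. So it suffices to
partition $\{0,\dots,b^L-1\}$ into $3b^{L/3}$ or fewer sets. For a sequence of
colours $\chi=(\chi_0,\dots,\chi_{L-1})$, let $A_\chi$ consist of the integers
whose $i$th digit in base $b$ has colour $\chi_i$ for all $i$. Call the
intervals $[lb^j,(l+1)b^j)$, with $l$ an integer, the \emph{$j$-blocks}. Each
$j$-block contains at most $n_{\chi,j}:=\prod_{i<j}|\chi_i|$ points of
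$A_\chi$, where $|\chi_i|$ is the size of the colour class. Deal the points of
$A_\chi$, in increasing order, cyclically into
\[q_\chi:=\Big\lceil\sum_{j=0}^L2^{L-j}b^{-2j/3}n_{\chi,j}\Big\rceil\]
sets. Since $\sum_\chi n_{\chi,j}=b^jp^{L-j}$, the total number of sets is at
most
\[p^L+\sum_{j=0}^L(2p)^{L-j}b^{j/3}\leq3b^{L/3}.\]
Each of them has at most $n_j:=1+2^{j-L}b^{2j/3}$ points in any $j$-block.

Let $a,a',m$ belong to one of these sets. Let $j$ be the least index for which
they lie in one $j$-block. If $j\geq1$, then \eqref{gap}, applied to the
digits in position $j-1$, gives
\[|a+a'-2m|\geq4b^{j-1}-2(b^{j-1}-1)\geq2b^{j-1}.\]
This proves (i). To prove (ii), split the matrix according to the value of
$j$. The $j$th part is block diagonal. Its blocks have at most $n_j^2$ rows
and $n_j$ columns, and its entries have modulus at most $b^{1-j}$. So the norm
of the whole matrix is at most
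\[\sum_{j=0}^Ln_j^{3/2}b^{1-j}\leq2b\sum_{j=0}^L(b^{-j}+2^{j-L})\leq8b .
\qedhere\]
\end{proof}

The unintended pairs force the impedance to be large at their energies.
Property (ii) allows it to remain bounded at the energies that we use.

\begin{lemma}\label{lem:pick}
For each set $A$ of Lemma \ref{lem:sets} there is a function $F_A$, analytic
for $\Im z>-1$, such that $\Re F_A\geq1$ and, for real $\zeta$,
\begin{align*}
\Re F_A(\zeta)&\geq\#\{(a,a')\in A^2:|\zeta-a-a'|\leq1\},\\
|F_A(\zeta)|&\leq C\qquad\text{if }|\zeta-2m|\leq1\text{ for some }m\in A .
\end{align*}
\end{lemma}

\begin{proof}
We use Pick's theorem \cite[Chapter I]{Ga}. Given distinct points
$z_m\in\bbC_+$ and numbers $v_m$, there is an analytic function on $\bbC_+$
with nonnegative real part and values $v_m$ at $z_m$ if and only if the matrix
$\i(v_m+\bar v_{m'})/(z_m-\bar z_{m'})$ is positive semidefinite.

Put $z_m=2m+\i$ for $m\in A$, and
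\[F_0(z)=\sum_{a,a'\in A}\frac{2\i}{z-a-a'} .\]
The Pick matrix of the values $F_0(z_m)$ is
$2\sum_{a,a'}(z_m-a-a')^{-1}(\bar z_{m'}-a-a')^{-1}$. By (ii), its norm is at
most $2C_0^2$. The Pick matrix of the constant $1$ is
\[\frac{\i}{m-m'+\i}=\int_0^\infty\e^{\i(m-m')t}\e^{-t}\d t .\]
Restricting the integral to $[0,2\pi]$, we see that it is at least
$2\pi\e^{-2\pi}$ times the identity. Let $\lambda=C_0^2\e^{2\pi}$. Then there
is $F_1$ with $\Re F_1\geq0$ and $F_1(z_m)=\lambda-F_0(z_m)$. Put
\[F_A(z)=1+F_0(z+\i)+F_1(z+\i).\]
The first estimate follows from
$\Re F_0(\zeta+\i)=\sum_{a,a'}2/(1+(\zeta-a-a')^2)$. The function $F_0+F_1$
has nonnegative real part and equals $\lambda$ at $z_m$. By the Schwarz lemma
its modulus is at most $3\lambda$ on $z_m+[-1,1]$. This gives the second
estimate.
\end{proof}

Let $B\geq2$ be a power of $2$, and let $Q=[-B,B)^2$. We first cut $Q$ into
squares. For $\ell=1,2,4,\dots,B$ put $I_{\ell,m}=[\ell m,\ell(m+1))$. Call
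$|m-m'|$ the \emph{offset} of the square $I_{\ell,m}\times I_{\ell,m'}$. The
maximal such squares in $Q$ with offset at least $3$, together with the
remaining unit squares, form a partition of $Q$. It is symmetric under
$x\leftrightarrow y$. All its offsets are at most $5$, because the parent of a
maximal square has offset at most $2$.

For $0\leq d\leq5$, let the \emph{row} $(\ell,d)$ be the set of those $m$ for
which $I_{\ell,m}\times I_{\ell,m+d}$ belongs to the partition. It is a subset
of $2B/\ell$ consecutive integers, and it is empty unless $\ell=1$ or
$d\geq3$.

Fix a row and write $\zeta=E/\ell-d-1$. For $m$ in the row and
$t=\ell(m+\frac{d+1}2)$,
\[\e^{-(x-y)^2/2}=\e^{-(x-t)^2}\,\e^{-(y-t)^2}\,\e^{(x+y-2t)^2/2}.\]
On the square we have $|x+y-2t|\leq\ell$. If $d\geq3$, we also have
$|x-t|\geq\ell$ and $|y-t|\geq\ell$. Therefore, in every case,
\begin{equation}\label{fact}
u(x,y)1_{I_{\ell,m}}(x)1_{I_{\ell,m+d}}(y)=g_m(x)\tilde g_m(y)c_m(x+y),
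\end{equation}
where
\[|g_m|\leq1_{I_{\ell,m}},\qquad|\tilde g_m|\leq1_{I_{\ell,m+d}},\qquad
|c_m(E)|\leq C\e^{-\ell^2}1_{[2m-1,2m+1)}(\zeta).\]

Partition the row by Lemma \ref{lem:sets}. For each nonempty part $A$, put
\[g_A=\sum_{m\in A}g_m,\quad\tilde g_A=\sum_{m\in A}\tilde g_m,\quad
k_A=g_A\otimes\tilde g_A+\tilde g_A\otimes g_A,\quad c_A=\sum_{m\in A}c_m .\]
If $d=0$, we divide $c_A$ by $2$. Let $k$ be the list of all $k_A$ from all
rows. Each $k_A$ has rank at most $2$. So $k$ has rank at most
\begin{equation}\label{rank}
\sum_\ell C(2B/\ell)^{1/3}\leq CB^{1/3}.
\end{equation}

The function $g_a\otimes\tilde g_{a'}$ is supported at energies with
$\zeta\in[a+a'-1,a+a'+1)$. By property (i), for $a,a',m\in A$ its product with
$c_m(x+y)$ vanishes unless $a=a'=m$. Summing \eqref{fact} and its mirror image
over the partition, we obtain
\begin{equation}\label{repr}
\sum_Ac_A(x+y)k_A(x,y)=u(x,y)1_Q(x,y).
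\end{equation}

Let $Z$ be the diagonal matrix with entries
$Z_A(z)=48\ell^2F_A(z/\ell-d-1)$. We check that it is an impedance for $k$. By
Lemma \ref{lem:pick},
\[\|(g_A\otimes\tilde g_A)_E\|^2\leq
\ell\,\#\{(a,a')\in A^2:|\zeta-a-a'|\leq1\}\leq\ell\Re F_A(\zeta).\]
Within one row the $g_A$ have disjoint supports. Moreover,
$\sum_{\mathrm{rows}}\ell^{-1}\leq12$. Hence, for every vector $\xi=(\xi_A)$,
\begin{align*}
\|X(E)\xi\|^2&\leq4\Big(\sum_{\mathrm{rows}}
\Big(\sum_{A\text{ in the row}}\ell\,|\xi_A|^2\Re F_A(\zeta)\Big)^{1/2}\Big)^2\\
&\leq48\sum_A\ell^2|\xi_A|^2\Re F_A(\zeta)=\langle\xi|\Re Z(E)\xi\rangle .
\end{align*}

At a given energy, at most one $c_A$ in each row is nonzero, and for it
$|F_A(\zeta)|\leq C$. Therefore
\begin{equation}\label{kap}
\sum_A\frac{|Z_A(E)c_A(E)|^2}{\Re Z_A(E)}\leq
C\sum_\ell\ell^2\e^{-2\ell^2}\leq C .
\end{equation}

Finally, let $\phi=\psi1_Q1_{|x+y|\leq B}$. By \eqref{repr},
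$\phi_E=X(E)c(E)$ with
\[c(E)=1_{|E|\leq B}\,\varrho(E)^{1/2}\big(c_A(E)\big)_A .\]
For $|E|\leq B$ we have $\|\phi_E\|\geq\frac12\varrho(E)^{1/2}$, because
$I_E\subset[-B,B]$. So \eqref{kap} gives \eqref{match} with an absolute
constant $\kappa$. By Theorem \ref{thm:sign} and \eqref{rank}, there is
$T\in\caT_N$ with $T\phi=-\phi$ and $N\leq CB^{1/3}$. Since
$\|\psi-\phi\|^2\leq C\e^{-B^2}$, we can achieve $\|\psi-\phi\|<\frac12\eps$
with $B\leq C(\log\frac1\eps)^{1/2}$. Now \eqref{up2} gives
$N(f,\eps)\leq C(\log\frac1\eps)^{1/6}$. \qed

\end{document}
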